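\documentclass[prb,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Ising and Fisher-renormalized criticality on one phase boundary: exact results for the compressible Ising antiferromagnet at constant volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of an ordering alloy on an elastic diamond lattice at constant volume were interpreted as showing a whole line of rigid Ising transitions, against the predictions of field theory. We treat the problem without an expansion in the coupling or the dimension. For harmonic forces of arbitrary cubic anisotropy that obey Vegard's law, we prove a sharp bound on the concentration susceptibility. It excludes Ising behavior wherever the phase boundary is not horizontal. For the full Stillinger-Weber potential, Ising behavior requires a transition point that is stationary under a change of volume. We then reduce a diamond-lattice model with arbitrary anharmonic bonds and nonzero shear modulus exactly to the rigid antiferromagnet. Its exponents are Fisher renormalized except where one coupling vanishes. The size mismatch of the atoms forces this coupling to change sign along the boundary, so that a true Ising point exists. Estimates for this model place the simulations close to such a point and account for the measured exponents.
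\end{abstract}
\maketitle

\section{Introduction}
A binary alloy in which unlike neighbors attract is an Ising antiferromagnet, with the difference of the chemical potentials acting as a uniform field. If the two species differ in size, ordering also strains the lattice. Because the specific heat exponent of the rigid three-dimensional model is positive, $\alpha\simeq0.110$,\cite{deng} even a weak coupling to the strain can alter the transition.

Rice\cite{rice} argued that a divergent specific heat makes a compressible lattice unstable, and Wheeler and Griffiths\cite{wg} obtained related thermodynamic bounds. Fisher\cite{fisher} showed that a constraint divides the exponents $\beta$, $\gamma$ and $\nu$ by $1-\alpha$. Baker and Essam\cite{be} found this renormalization in a solvable lattice model, which however has no shear rigidity. Larkin and Pikin\cite{lp} and Sak\cite{sak} included shear for a harmonic, isotropic continuum. Bergman and Halperin,\cite{bh} working to first order in $\epsilon=4-d$, found renormalized exponents for a clamped isotropic solid and an instability for a cubic one. They set aside the special case $dT_c/dV=0$. Later work includes a mean-field theory at fixed volume,\cite{onuki} numerical evidence for Fisher renormalization in a $\phi^4$ model,\cite{troster} and truncated functional renormalization group studies of the isotropic continuum.\cite{hansen,rothkirch}

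Atomistic simulations tell a different story. Cannavacciuolo and Landau\cite{cl} studied an antiferromagnet on the diamond lattice with Stillinger-Weber (SW) forces\cite{sw} at constant volume. Near the top of the phase boundary they measured $\nu=0.620\pm0.008$, close to the Ising value $0.630$ and far from the renormalized value $0.708$. They concluded that the boundary is a line of rigid Ising transitions, although they could not exclude a slow crossover. Ising exponents were also found at constant pressure.\cite{zhu} To our knowledge the disagreement\cite{review} has not been explained.

Here we show that the exponents measured near the top cannot be extended to the rest of the boundary. We first derive restrictions on Ising behavior from the microscopic Hamiltonian, with cubic anisotropy included. We then solve an anharmonic model with shear rigidity. In this model the special case of Bergman and Halperin needs no tuning of the forces: it has to occur somewhere on the boundary.

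\section{Model and analytical techniques}
We use the geometry and ensemble of Ref.~\onlinecite{cl}. The diamond network has $L^3$ cubic cells, $N=8L^3$ atoms and $2N$ bonds, with fixed neighbors and periodic boundary conditions. The spin $S_i$ is $1$ for an A atom and $-1$ for a B atom. A bond $b$ joins an atom $i$ of sublattice SL$_1$ to an atom $j$ of SL$_2$. In the ideal lattice $\{{\bf r}^0_i\}$ that fills the box, it has length $\ell$ and points along one of four tetrahedral unit vectors ${\bf n}_b$. The volume per atom is $v$.

We also allow the box to be stretched by a fixed amount $s$ along a cubic axis,
\begin{equation}
{\bf r}_i={\bf r}_i^0+s\,z_i^0\,\hat{\bf z}+{\bf u}_i ,
\end{equation}
where ${\bf u}_i$ is periodic and one atom is pinned. The bond vector is ${\bf r}_b={\bf r}_j-{\bf r}_i$, and its linearized length is
\begin{equation}
x_b=\ell(1+s/3)+d_b,\qquad d_b={\bf n}_b\cdot({\bf u}_j-{\bf u}_i).
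\end{equation}
The four ${\bf n}_b$ at any atom add up to zero, so $\sum_bd_b=0$. We write
\begin{equation}
Q=\sum_iS_i,\quad E=\sum_bS_iS_j,\quad \Delta=\frac{\mu_{\rm A}-\mu_{\rm B}}{2},
\end{equation}
and set $k_B=1$. The free energy per atom is $f=-\lim (T/N)\ln Z_L$, and the concentration of B is $c_{\rm B}=(1+\partial f/\partial\Delta)/2$. We consider three Hamiltonians.

{\em Model I} is that of Ref.~\onlinecite{cl}: $-\Delta Q$ plus the two-body and three-body SW terms, with the exact geometry. The pair potential $\epsilon_{SS'}F_2(r/R_{SS'})$ has depth $\epsilon_{SS'}$ at the length $R_{SS'}$. To have a thermodynamic limit we keep bonded atoms from escaping, by adding a tether $\kappa(r-r_t)^2/2$ for $r$ beyond the cutoff $r_t$ of the potential. We also cap the repulsive core at an arbitrarily large energy.

{\em Model II} is its harmonic counterpart,
\begin{equation}
H=-\Delta Q+\sum_b\Big[\frac k2(x_b-R_{S_iS_j})^2-\epsilon_{S_iS_j}\Big]+H_{\rm ang}.
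\label{II}
\end{equation}
The lengths obey Vegard's law, $R_{\rm AB}=(R_{\rm AA}+R_{\rm BB})/2$, with mismatch $D=R_{\rm BB}-R_{\rm AA}>0$. The term $H_{\rm ang}$ is any finite-range quadratic form in the displacement differences that is independent of the spins, has the lattice symmetry, and gives stable phonons. Harmonic bond bending is an example. The cubic anisotropy is arbitrary.

{\em Model III} keeps anharmonic, species-dependent bonds and uses a different angular term,
\begin{equation}
H=-\Delta Q+\sum_b\phi_{S_iS_j}(x_b)+\frac g2\sum_{\rm rings}\Gamma^2 .
\label{III}
\end{equation}
The three $\phi_{SS'}$ are any continuous functions that grow at least quadratically as $x\to\pm\infty$. The last sum runs over the $2N$ six-membered rings, and $g>0$. For each ring
\begin{equation}
\Gamma=\sum_{b\in{\rm ring}}\pm w_b,\qquad w_b=\tfrac12\,{\bf n}_b\cdot({\bf u}_i+{\bf u}_j),
\end{equation}
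with the plus sign when $b$ is traversed from SL$_1$ to SL$_2$.

The ring term supplies shear rigidity. For a smooth field, $\ell\,\Gamma$ is the circulation of ${\bf u}$ around the ring. The rings have projected area $4\ell^2/\sqrt3$ and tetrahedral normals, so their energy density is $(G/2)(\nabla\times{\bf u})^2$ with $G=32g\ell^2/9v$. For periodic ${\bf u}$ with strain $u_{\alpha\beta}$ this has the same integral as $G(u_{\alpha\beta}u_{\alpha\beta}-u_{\alpha\alpha}u_{\beta\beta})$. In a fixed box, model III is therefore an isotropic solid of shear modulus $G$.

Our first tool is the following statement: {\em in models I and II the free energy exists and is convex in $s$.} Koteck\'y and Luckhaus\cite{kl} proved a more general convexity property for elastic lattices without spins. We give a direct proof for the present case.

Both Hamiltonians are sums of finite-range site energies $U_i$ with two properties.
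(a) $U_i$ is a spin-independent quadratic form in the nearby bond vectors, plus a remainder bounded by $C(1+\sum|{\bf r}_b|)$, the sum being over those bonds.
(b) $H\ge c\sum_b|{\bf r}_b|^2-CN$ with $c>0$. This follows from the tether in model I and is the meaning of phonon stability in model II.
Here and below $C$ denotes constants independent of $L$.

Confining each ${\bf u}_i$ to a unit cube gives $Z_L\ge e^{-CN}$. By (b), and by integration along a spanning tree, the configurations with $\sum_b|{\bf r}_b|^2>C_1N$ have weight at most $\exp[(C-cC_1/2T)N]$. For large $C_1$ the other configurations therefore carry at least half of $Z_L$. In them $|{\bf u}_i|\le CL^2$, by the Schwarz inequality along a path of $O(L)$ bonds from the pinned atom. We classify them by the unit cube that contains ${\bf u}_i$, for each of the $O(L^2)$ atoms within interaction range of the faces of the box. There are at most $\exp(CL^2\ln L)$ classes. One class, ${\cal G}(s)$, thus has weight at least $Z_L(s)\exp(-CL^2\ln L)$.

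Now take a box of side $L'\gg L$ and divide it into two slabs normal to $\hat{\bf z}$, with volume fractions $\lambda$ and $1-\lambda$. Stretch them by $s_1$ and $s_2$. This deformation is continuous and fits the box with $s=\lambda s_1+(1-\lambda)s_2$. Pack each slab with aligned blocks of side $L$, leaving out $O(LL'^2)$ atoms, among them the pinned one. In each block choose independently a configuration from ${\cal G}(s_1)$ or ${\cal G}(s_2)$, and shift it rigidly by a vector in a unit cube. Confine the displacements of the leftover atoms to unit cubes.

Consider a term $U_i$ that reaches across a face between blocks of the same slab. Each of its bond vectors differs by $O(1)$ from the value it has when the block of $i$ is closed periodically. By (a) and the Schwarz inequality, such terms change the energy of a block by at most $C[L^2+(L^2N)^{1/2}]\le CL^{5/2}$. The terms near leftover atoms or slab boundaries number $O(LL'^2)$, and each is bounded by a constant that depends only on $L$. With $p_L=N^{-1}\ln Z_L$ we obtain
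\begin{equation}
\liminf_{L'\to\infty}p_{L'}(s)\ge\lambda p_L(s_1)+(1-\lambda)p_L(s_2)-\frac{C}{L^{1/2}}.
\end{equation}
For $s_1=s_2$ this shows that $p_L$ converges. For general $s_1$ and $s_2$, the limit $L\to\infty$ gives the convexity of $f$.

Our second tool is a change of variables for model III, in which we set $s=0$. A vector is determined by its four tetrahedral projections, and these are arbitrary except that they add up to zero. The projections of ${\bf u}_i$ and ${\bf u}_j$ on ${\bf n}_b$ are $w_b-d_b/2$ and $w_b+d_b/2$. Displacement fields therefore correspond one to one to the pairs $(d,w)$ with
\begin{equation}
\pm\sum_{b\ni i}w_b=\frac12\sum_{b\ni i}d_b
\label{div}
\end{equation}
at every atom, where the upper sign applies on SL$_1$.

Regard $w$ as a current flowing from SL$_1$ to SL$_2$. Equation (\ref{div}) prescribes its divergence. On a connected network it can be solved if and only if the sources add up to zero, that is, $\sum_bd_b=0$. The solutions are $w=w^\parallel+w^\perp$, where $w^\parallel$ is a lattice gradient linear in $d$, and $w^\perp$ is any divergence-free current. A gradient has no circulation, so the ring energy depends on $w^\perp$ alone. The bond energy depends on $d$ alone, and the Jacobian is constant. Hence, for every $L$,
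\begin{eqnarray}
Z_L&=&Z_{\rm ring}\sum_{\{S\}}e^{\Delta Q/T}\int\prod_bdx_b\,e^{-\phi_{S_iS_j}(x_b)/T}\nonumber\\
&&\times\,\delta\Big(\sum_bx_b-2N\ell\Big).
\label{Z}
\end{eqnarray}

The Gaussian integral $Z_{\rm ring}$ converges. Indeed, the elementary plaquettes of the Bravais lattice SL$_1$ are six-membered rings, so the rings generate all closed paths of the infinite network. A periodic current with all $\Gamma=0$ is then the gradient of a linear function plus a periodic one. If the current is also divergence free, the periodic function is harmonic and hence constant. What remains is a uniform translation, which the pinning removes. Since $Z_{\rm ring}$ does not involve the spins and is a power of $T$, we omit it.

It is known that a diamond network without angular forces accommodates bonds of different lengths freely.\cite{cai} Equation (\ref{Z}) shows that in model III a single constraint remains, whatever the shear modulus.

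\section{Exact results}
\subsection{Phase diagram}
We first ask where on the phase boundary Ising behavior is possible. In model II the dependence on $s$ can be found explicitly. The term $H_{\rm ang}$ contains no product of $s$ and ${\bf u}$. Such a product would be a uniform force on each sublattice, which the twofold rotations about the cubic axes forbid. Using $\sum_bd_b=0$ and $\sum_bR_{S_iS_j}=2NR_{\rm AB}-DQ$, we find
\begin{equation}
H(s)=H(0)+\tfrac13k\ell D\,sQ+N\big(c_1s+\tfrac12vC_{11}s^2\big).
\end{equation}
Here $c_1$ is a constant and $C_{11}$ is the bare modulus for a uniaxial stretch. It follows that
\begin{equation}
f(\Delta,s)=f\big(\Delta-\tfrac13k\ell Ds,\,0\big)+c_1s+\tfrac12vC_{11}s^2 .
\label{shift}
\end{equation}
A stretch simply translates the phase diagram along the $\mu_{\rm B}$ axis.

The free energy is concave in $\Delta$, but Eq.~(\ref{shift}) must be convex in $s$. Thus $f(\Delta,0)+9vC_{11}\Delta^2/(2k^2\ell^2D^2)$ is convex. For any two chemical potentials this gives
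\begin{equation}
0\le\frac{c_{\rm B}(\mu_{\rm B}')-c_{\rm B}(\mu_{\rm B})}{\mu_{\rm B}'-\mu_{\rm B}}\le\frac{C_{11}}{B}\,\frac{1}{2kD^2},
\label{bound}
\end{equation}
where $B=2k\ell^2/9v$ is the bulk modulus of the bond springs. The bound holds at every temperature and involves no scaling hypothesis. It is the exact counterpart of Cahn's continuum condition for coherent stability.\cite{cahn}

At an Ising transition with thermal scaling field $t$, the derivative $\partial c_{\rm B}/\partial\mu_{\rm B}$ diverges as $(\partial t/\partial\mu_{\rm B})^2|t|^{-\alpha}$. Therefore {\em model II can have an Ising transition only where the boundary in the $(\mu_{\rm B},T)$ plane is horizontal.} A closed line of Ising transitions is impossible for any $D\ne0$. Equation (\ref{bound}) also excludes a jump of the concentration.

For model I we use the standard scaling description of an Ising point, in which the box dimensions are nonordering fields. In smooth coordinates that include $t$, one has $\partial^2f/\partial t^2\to-\infty$, while the other derivatives up to second order stay bounded. Convexity gives
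\begin{equation}
0\le\frac{\partial^2f}{\partial s^2}=\Big(\frac{\partial t}{\partial s}\Big)^2\frac{\partial^2f}{\partial t^2}+O(1),
\end{equation}
so $\partial t/\partial s$ vanishes at the transition. In a cubic box, symmetry makes this derivative equal to $\partial t/\partial\ln V$. Thus {\em model I can have an Ising transition only where the phase boundary is stationary under a change of volume.}

To see whether such points exist, and what happens elsewhere, we turn to model III. Following Baker and Essam,\cite{be} we introduce a tension $\tau$ and the single-bond integrals
\begin{equation}
z_{SS'}=\int dx\,e^{[\tau x-\phi_{SS'}(x)]/T}=e^{a+a_1(S+S')-KSS'}.
\end{equation}
They define a rigid antiferromagnet with weight $e^{-KE+hQ}$, where
\begin{equation}
K=\frac14\ln\frac{z_{\rm AB}^2}{z_{\rm AA}z_{\rm BB}},\qquad h=\frac\Delta T+\ln\frac{z_{\rm AA}}{z_{\rm BB}}.
\label{Kh}
\end{equation}
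A bond under tension has variance $\sigma^2_{SS'}$ and mean length
\begin{equation}
r_{SS'}=T\partial_\tau\ln z_{SS'}=\rho_0+\rho_1(S+S')+\rho_2SS'.
\end{equation}
In particular $T\partial_\tau K=-\rho_2$ and $T\partial_\tau h=4\rho_1$.

For any $\tau$, the weight of a spin configuration in Eq.~(\ref{Z}) equals
\begin{equation}
e^{2N(a-\tau\ell/T)-KE+hQ}\;\Pi_S(2N\ell).
\label{weight}
\end{equation}
Here $\Pi_S$ is the probability density of a sum of $2N$ independent bond lengths. Its mean is $X_S=2N\rho_0+4\rho_1Q+\rho_2E$ and its variance is $\Sigma_S^2=\sum_b\sigma^2_{S_iS_j}$. The summands have bounded densities and bounded third moments. The local limit theorem (Theorem 1.1 of Ref.~\onlinecite{bg}) then gives
\begin{equation}
\Pi_S(X)=\frac{e^{-(X-X_S)^2/2\Sigma_S^2}+O(N^{-1/2})}{(2\pi\Sigma_S^2)^{1/2}},
\label{llt}
\end{equation}
uniformly in $X$, in the spins, and for $\tau$ in a bounded interval.

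For each spin configuration we choose the $\tau$ for which $X_S=2N\ell$. This value minimizes the exponent in Eq.~(\ref{weight}), which is convex in $\tau$. It lies between the smallest and largest solutions of $r_{SS'}(\tau)=\ell$, so $\Pi_S(2N\ell)$ is of order $N^{-1/2}$. The sum over spins is then governed by the microcanonical entropy of the rigid model. That entropy is a concave, upper semicontinuous function of $q=Q/N$ and $e=E/N$ on a compact convex set. Its Legendre transform is $\psi(K,h)=\lim N^{-1}\ln\sum e^{-KE+hQ}$.\cite{lanford} The minimax theorem for concave-convex functions\cite{sion} lets us exchange the maximum over $(q,e)$ with the minimum over $\tau$. The result is
\begin{equation}
-f/T=\min_\tau\big[\,2a-2\tau\ell/T+\psi(K,h)\,\big].
\label{f}
\end{equation}

The minimum is unique. With $q=\partial_h\psi$ and $e=-\partial_K\psi$, it satisfies
\begin{equation}
2\ell=2\rho_0+4\rho_1q+\rho_2e .
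\label{eos}
\end{equation}
The right side increases with $\tau$ at a rate of at least $2\sigma_{\min}^2/T$, where $\sigma^2_{\min}$ is the smallest bond variance. The derivation is unchanged if a staggered field, or any other finite-range spin term, is added. Differentiating with respect to its coefficient shows that bulk spin averages are those of the rigid model at $(K,h)$.

Equations (\ref{Kh}) and (\ref{eos}) thus map the critical line $K_c(h)$ of the rigid antiferromagnet onto the phase boundary. For harmonic bonds of common stiffness $k$ and arbitrary lengths $R_{SS'}$, the map is explicit. Then $\rho_1$ and $\rho_2$ are constants, $\rho_0=\bar R+\tau/k$ with $\bar R=(R_{\rm AA}+2R_{\rm AB}+R_{\rm BB})/4$, and
\begin{eqnarray}
\tau&=&k\big[\ell-\bar R-2\rho_1q_c(h)-\rho_2e_c(h)/2\big],\nonumber\\
T&=&(J-\rho_2\tau)/K_c(h),\label{line}\\
\Delta&=&Th-\epsilon_{\rm AA}+\epsilon_{\rm BB}-4\rho_1\tau .\nonumber
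\end{eqnarray}
Here $J=(2\epsilon_{\rm AB}-\epsilon_{\rm AA}-\epsilon_{\rm BB})/4$, and $q_c$ and $e_c$ are the values on the rigid critical line. For $J>|\rho_2\tau|$ this is a connected curve on which $h$ runs from $-\infty$ to $\infty$.

\subsection{Critical behavior}
We take the accepted critical behavior of the {\em rigid} antiferromagnet as input. Its critical line $K_c(h)$ is smooth and even. The slope $K_c'$ tends to $\pm1/4$ as $h\to\pm\infty$, where the model becomes a hard-core lattice gas. With $t=K_c(h)-K$ and $\Psi(t,h)=\psi(K,h)$, the derivatives $\Psi_t$, $\Psi_h$, $\Psi_{th}$ and $\Psi_{hh}$ are continuous, and $\Psi_{tt}\simeq A_\pm|t|^{-\alpha}$. The order parameter, staggered susceptibility and correlation length have the Ising exponents as functions of $t$. No further scaling assumption is made for the compressible model.

The response of $t$ to the tension is $T\partial_\tau t=\Lambda$, where
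\begin{equation}
\Lambda=\frac{r_{\rm AA}+r_{\rm BB}-2r_{\rm AB}}{4}+(r_{\rm AA}-r_{\rm BB})\,K_c'(h).
\label{Lambda}
\end{equation}
The first term is the usual exchange striction. The second arises because ordering changes the concentration.

We have $e=\Psi_t$ and $q=\Psi_h+K_c'\Psi_t$. Write $\Psi_t=e_c(h)+Y$, with $Y\simeq{\rm sgn}(t)A_\pm|t|^{1-\alpha}/(1-\alpha)$. Equation (\ref{eos}) becomes
\begin{equation}
{\cal N}+\Lambda Y=0,\quad {\cal N}=2\rho_0+4\rho_1\Psi_h+\Lambda e_c-2\ell ,
\end{equation}
where ${\cal N}$ is continuously differentiable in $T$, $\Delta$ and $\tau$.

Let $\theta$ measure the distance from a critical point along a straight path in the $(\mu_{\rm B},T)$ plane. Let $\delta$ be the accompanying change of $\tau$, and $\Lambda_c$ the value of $\Lambda$ at $\theta=0$. Then
\begin{eqnarray}
t&=&t_\theta\theta+\Lambda_c\delta/T+O(\theta^2+\delta^2),\label{e1}\\
0&=&{\cal N}_\theta\theta+{\cal N}_\tau\delta+\Lambda_cY+o(|\theta|+|\delta|),\label{e2}
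\end{eqnarray}
where the subscripts $\theta$ and $\tau$ denote partial derivatives at the critical point. Eliminating $\delta$ gives
\begin{equation}
T{\cal N}_\tau\,t+\Lambda_c^2\,Y\simeq b_0\theta,\qquad b_0=T{\cal N}_\tau t_\theta-\Lambda_c{\cal N}_\theta .
\label{cross}
\end{equation}
We consider paths with $b_0\neq0$, which is the condition that the boundary $t={\cal N}=0$ be crossed transversally.

If $\Lambda_c\ne0$, Eq.~(\ref{e1}) gives $\delta=O(|\theta|+|t|)$, and $Y$ dominates $t$ in Eq.~(\ref{cross}). Hence $|t|\propto|\theta|^{1/(1-\alpha)}$, and the exponents are
\begin{equation}
\beta'=\frac\beta{1-\alpha},\quad\gamma'=\frac\gamma{1-\alpha},\quad\nu'=\frac\nu{1-\alpha}.
\end{equation}
The leading singular part of the entropy is proportional to $Y$. It is now linear in $\theta$, so the specific heat is finite.

If $\Lambda_c=0$, the growth rate of Eq.~(\ref{eos}) implies $T{\cal N}_\tau\ge2\sigma^2_{\min}>0$. Equation (\ref{e2}) gives $\delta=O(\theta)$, and Eq.~(\ref{e1}) gives $t\simeq t_\theta\theta$. All exponents, including $\alpha$, keep their rigid values. This is an exceptional orientation of a critical surface of the kind discussed by Griffiths and Wheeler.\cite{gw}

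In an ordinary alloy the exception cannot be avoided. At the two low-temperature ends of the boundary, Eq.~(\ref{Lambda}) gives
\begin{equation}
\Lambda\to\begin{cases}(r_{\rm AA}-r_{\rm AB})/2,&h\to+\infty,\\ (r_{\rm BB}-r_{\rm AB})/2,&h\to-\infty.\end{cases}
\end{equation}
These limits have opposite signs when the AB bond is intermediate in length. Since $\Lambda$ is continuous, we reach the central result for model III. {\em If $r_{\rm AA}<r_{\rm AB}<r_{\rm BB}$ at the two ends, a phase boundary that connects them contains a point with exactly the rigid Ising exponents. The exponents are Fisher renormalized wherever $\Lambda\neq0$, in particular near both ends.} Neither the mismatch nor the anharmonicity has to be small. For the boundary (\ref{line}) the Ising point is unique if $K_c(h)$ is strictly convex.

For harmonic bonds that obey Vegard's law, the Ising point can be exhibited with no input about $\psi$. Choose
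\begin{equation}
\Delta=\epsilon_{\rm BB}-\epsilon_{\rm AA}+kD(\ell-R_{\rm AB}).
\end{equation}
Now $K=J/T$ is independent of $\tau$. The first two terms in Eq.~(\ref{f}) are minimal at $\tau=k(\ell-R_{\rm AB})$, where $h=0$. The function $\psi$ is convex in $h$. It is also even, as is seen by reversing the spins and exchanging the sublattices. It is therefore minimal at the same $\tau$. Up to an analytic term, the free energy equals that of the rigid model in zero uniform field, for every temperature and every staggered field.

For the same bonds and general $\Delta$, Eqs.~(\ref{Kh}) and (\ref{eos}) give
\begin{equation}
\frac{\partial c_{\rm B}}{\partial\mu_{\rm B}}=\frac{\chi_0}{4T+2kD^2\chi_0},\qquad\chi_0=\frac{\partial^2\psi}{\partial h^2}.
\end{equation}
A uniform stretch has no circulation, so $C_{11}=B$ here. Where $\chi_0$ diverges the bound (\ref{bound}) is reached, which shows that its constant cannot be improved.

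Near an Ising point the crossover is very slow. For small $\Lambda_c$, Eq.~(\ref{e2}) gives $\delta=O(|\theta|+|\Lambda_cY|)$, so Eq.~(\ref{cross}) holds uniformly. The ratio of its two terms on the left is
\begin{equation}
y=\frac{\Lambda_c^2A_\pm|t|^{-\alpha}}{(1-\alpha)T{\cal N}_\tau}\lesssim\frac{\Lambda_c^2A_\pm|t|^{-\alpha}}{2(1-\alpha)\sigma^2_{\min}} .
\label{y}
\end{equation}
The logarithmic derivative of Eq.~(\ref{cross}) gives the effective exponent
\begin{equation}
\nu_{\rm eff}=\frac{\nu}{1-\alpha y/(1+y)} .
\label{nueff}
\end{equation}
Renormalization sets in at $y\sim1$, that is, at a correlation length
\begin{equation}
\xi_\times\propto|\Lambda_c|^{-2\nu/\alpha},\qquad2\nu/\alpha\simeq11.4 .
\end{equation}
If $\Lambda$ has a simple zero at $\mu_{\rm B}^*$, this length diverges as $|\mu_{\rm B}-\mu_{\rm B}^*|^{-11.4}$.

\subsection{Finite lattices}
Equation (\ref{weight}) also limits what a finite simulation of model III can detect. Let $P$ be its spin distribution. Let $P_0$ be that of the rigid model on the same lattice, with averages $\langle\cdots\rangle$, and choose $\tau$ so that $\langle X_S\rangle=2N\ell$. Put $2N\sigma^2=\langle\Sigma_S^2\rangle$ and $\zeta=(X_S-2N\ell)/(2N\sigma^2)^{1/2}$. Then $P=P_0W/\langle W\rangle$, with $W=(4\pi N\sigma^2)^{1/2}\Pi_S(2N\ell)$.

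Let $\eta_L=\langle|W-e^{-\zeta^2/2}|\rangle$. It vanishes for harmonic bonds of common stiffness. In general, $\Sigma_S^2$ is linear in $Q$ and $E$, and the Gaussian part of $W$ has a bounded derivative with respect to $\Sigma_S^2/N$. Equation (\ref{llt}) therefore gives
\begin{equation}
\eta_L\le CN^{-1}\big(N+{\rm Var}\,Q+{\rm Var}\,E\big)^{1/2},
\end{equation}
which falls as $L^{-1.41}$ at an Ising transition.

The largest difference between $P$ and $P_0$ on any event is $\langle(1-W/\langle W\rangle)_+\rangle$, where the subscript denotes the positive part. Since $\langle W\rangle\le1+\eta_L$, this is at most $\eta_L+\langle(1-W)_+\rangle$. Using $1-e^{-\zeta^2/2}\le\zeta^2/2$, we find for every set ${\cal A}$ of spin configurations
\begin{equation}
|P({\cal A})-P_0({\cal A})|\le\frac{{\rm Var}(4\rho_1Q+\rho_2E)}{4N\sigma^2}+2\eta_L .
\label{tv}
\end{equation}
This covers the whole order parameter distribution, from which the susceptibility and the fourth-order cumulant are obtained.

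We finally insert numbers. The rest of this section consists of estimates for model III, not of proofs. Reference~\onlinecite{cl} used $\epsilon_{\rm AA}=2.17$, $\epsilon_{\rm AB}=2.3427$ and $\epsilon_{\rm BB}=1.93$~eV, and measured the exponents at $\Delta=-0.21$~eV. We take the Si-Ge lengths\cite{laradji} as $R_{\rm AA}=2.35$, $R_{\rm AB}=2.40$ and $R_{\rm BB}=2.45$~\AA, and allow any $\ell$ in this range. The SW pair function has $F_2''(1)=26.3$ and $F_2'''(1)=-152$. The stiffnesses are thus $k=26.3\,\epsilon/R^2$, and to first order in $T$ and $\tau$ each bond type has
\begin{equation}
r\simeq R+\frac R\epsilon\Big(0.110\,T+\frac{\tau R}{26.3}\Big).
\label{r}
\end{equation}

As a check, Eq.~(\ref{Kh}) gives
\begin{equation}
K\simeq\frac JT+\frac18\ln\frac{k_{\rm AA}k_{\rm BB}}{k_{\rm AB}^2}=\frac{0.146~{\rm eV}}{T}-0.034 .
\end{equation}
With $K_c(0)=0.3697$ for the diamond lattice,\cite{deng} we find $T_c\simeq0.36$~eV. The simulated value is $0.344$~eV, and no parameter has been adjusted.

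Equations (\ref{Kh}), (\ref{eos}) and (\ref{r}) give $\rho_2\simeq0.07(\ell-R_{\rm AB})$ and $h\simeq0.10-2.8(\ell-R_{\rm AB})/$\AA. The Bethe approximation gives $K_c'\simeq h/6$. Therefore
\begin{equation}
\Lambda\simeq-0.002~\mbox{\AA}+0.12\,(\ell-R_{\rm AB}),
\end{equation}
and $|\Lambda|<0.01$~\AA\ over the whole range of $\ell$. The bond variance is $\sigma^2\simeq T/k\simeq0.035$~\AA$^2$. For the singular specific heat $K^2A_\pm|t|^{-\alpha}$ we take $1.5\,|1-T/T_c|^{-\alpha}$, a size typical of nearest-neighbor models. Equation (\ref{y}) becomes
\begin{equation}
y\lesssim0.018\,|1-T/T_c|^{-\alpha}.
\end{equation}

Lattices with $L\le18$ resolve reduced temperatures of about $10^{-3}$. There Eq.~(\ref{nueff}) gives $\nu_{\rm eff}-\nu\lesssim0.003$, which is below the quoted error of $0.008$. The value $y=1$ requires a reduced temperature of order $10^{-16}$ or less. With the Bethe value ${\rm Var}\,Q\simeq N/3$, the first term in Eq.~(\ref{tv}) is at most about $0.04$. Rigid Ising behavior is thus what these lattices should show.

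On the flanks of the boundary $|\Lambda|$ approaches $D/4=0.025$~\AA. At $T=0.1$~eV the ratio $\Lambda^2/\sigma^2$ is then at least twenty times larger than above. Reference~\onlinecite{cl} mentions runs at this temperature as consistent with the others, but shows no exponents for them. A drift of the exponents should be sought there, preferably with a larger mismatch.

\section{Conclusions}
We have shown that the compressible antiferromagnet at constant volume does not in general have a line of rigid Ising transitions. For harmonic forces obeying Vegard's law, with any cubic anisotropy, the bound (\ref{bound}) confines Ising behavior to horizontal points of the phase boundary. For the full SW potential it is confined to points that do not move with the volume. In the solvable anharmonic model such a point must exist when the AB bond is intermediate in length. It has the rigid exponents, while the exponents are renormalized wherever $\Lambda\ne0$. Our estimates indicate that the exponents of Ref.~\onlinecite{cl} were measured near this point, which reconciles them with the theory.

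Two questions remain open. Model III is elastically isotropic, so for models I and II we have proved that the condition for an Ising point is necessary, but not that it is sufficient. Nor have we determined what replaces Ising behavior on the flanks in a cubic crystal. If the instability of Bergman and Halperin occurs in model II, Eq.~(\ref{bound}) shows that it cannot produce a jump in the concentration, although it may open a narrow two-phase region.

\end{document}
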